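\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Equi-isoclinic subspaces with a fixed angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $N_\alpha(\ell,d)$ be the maximum number of $\ell$-dimensional subspaces of $\R^d$ such that all principal angles between any two of them equal $\arccos\alpha$. The problem of determining this number goes back to Lemmens and Seidel (1973). We prove that $d-o(d)\le N_\alpha(\ell,d)\le 2d+o(d)$ for all fixed $\alpha$ and $\ell$, and that for every $\ell\ge 2$ and every sufficiently small $\alpha$,
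$$N_\alpha(\ell,d)=\Big(\frac{k}{k-1}+o(1)\Big)d,\qquad\text{where } k=\Big\lceil\frac{1+\alpha}{2\alpha}\Big\rceil .$$
We also show that a linear upper bound takes effect as soon as $d$ is of order $\alpha^{-4}$, which is best possible.
\end{abstract}

\section{Introduction}

Many packing problems ask how small the rank of a positive semidefinite matrix can be when its entries are constrained. The classical example is the problem of equiangular lines, where all off-diagonal entries have the same absolute value.

In this paper, we study the corresponding problem for subspaces. Fix $\alpha\in(0,1)$. Two $\ell$-dimensional subspaces of $\R^d$ are \emph{isoclinic} with angle $\arccos\alpha$ if the orthogonal projection from one to the other multiplies every length by $\alpha$. A family in which this holds for every pair is \emph{equi-isoclinic}, and $N_\alpha(\ell,d)$ denotes the maximum size of such a family. For $\ell=1$ these are equiangular lines. Equiangular lines in $\mathbb{C}^r$ give special families of equi-isoclinic planes in $\R^{2r}$.

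One might expect $N_\alpha(\ell,d)$ to be comparable to $d/\ell$, which is what orthogonal copies of a system of lines provide. We show that it always lies between $d$ and $2d$, up to lower order terms. For small $\alpha$ we determine the leading constant, and it is the same for all $\ell\ge2$.

Our upper bounds use the Hadamard product method of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. They showed that an $n$-vertex graph with smallest eigenvalue at least $-n^{1/4-o(1)}$ is close to a disjoint union of cliques, by comparing a positive semidefinite shift of the adjacency matrix with its Hadamard square (see \cite{Yip} for later refinements). We apply this idea to matrices whose entries are orthogonal matrices. The matching constructions come from the Hurwitz--Radon equations.

\subsection{Fixed angle}

Lemmens and Seidel wrote two papers on this subject in 1973, one on lines \cite{LS1} and one on subspaces \cite{LS2}. For lines, the behaviour at a fixed angle is now understood. Bukh \cite{Bukh} proved that $N_\alpha(1,d)=O_\alpha(d)$, and Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS} showed that $N_\alpha(1,d)\le 2d-2$ for large $d$. Following work of Jiang and Polyanskii \cite{JP}, the limit of $N_\alpha(1,d)/d$ was found by Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ}. It equals $k/(k-1)$, where $k$ is the least order of a graph with spectral radius $\frac{1-\alpha}{2\alpha}$, and it equals $1$ if there is no such graph.

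For subspaces, Lemmens and Seidel \cite{LS2} proved a general bound quadratic in $d$, and a relative bound that applies when $d<\ell/\alpha^2$. They also related the case $d=2\ell$ to the Hurwitz--Radon theorem. Later work includes constructions and results in small dimensions \cite{Hoggar,ET,FGI}, and polynomial bounds for other notions of equiangular subspaces \cite{BS}. Balla \cite{Balla} proved a linear bound for complex lines. We are not aware of a linear bound for general equi-isoclinic families with any $\ell\ge 2$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\ell\ge2$ there exists $\alpha_0>0$ such that for every $\alpha\in(0,\alpha_0]$,
$$\lim_{d\to\infty}\frac{N_\alpha(\ell,d)}{d}=\frac{k}{k-1},\qquad\text{where } k=\Big\lceil\frac{1+\alpha}{2\alpha}\Big\rceil .$$
\end{theorem}

Thus the limit is a step function of $\alpha$, whereas for lines it equals $1$ at all but countably many angles. The upper bound holds for every angle in the following form. Let
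$$k(\alpha)=1+\Big\lceil\max\Big\{\frac{1-\alpha}{2\alpha},\ \frac{2\alpha}{1-\alpha}\Big\}\Big\rceil .$$

\begin{theorem}\label{thm:all}
For all fixed $\alpha\in(0,1)$ and $\ell\ge1$, we have
$$d-o(d)\le N_\alpha(\ell,d)\le \frac{k(\alpha)}{k(\alpha)-1}\,d+o(d).$$
In particular, $N_\alpha(\ell,d)\le 2d+o(d)$, and $N_\alpha(\ell,d)\le \frac32d+o(d)$ unless $\alpha=1/3$.
\end{theorem}

We determine the limit in two further cases. The first shows that the constant $2$ is attained for arbitrarily large $\ell$.

\begin{theorem}\label{thm:further}
\begin{itemize}
\item[(a)] If $\ell\ge2$ is a power of two and $k\ge2$ is an integer, then $N_{1/(2k-1)}(\ell,d)=\frac{k}{k-1}d+o(d)$.
\item[(b)] If $\alpha\ge\frac{\ell+1}{\ell+3}$, then $d-o(d)\le N_\alpha(\ell,d)\le d$ for all sufficiently large $d$.
\end{itemize}
\end{theorem}

For the remaining pairs $(\alpha,\ell)$ we only prove the bounds of Theorem \ref{thm:all}; see Section \ref{sec:further}.

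\subsection{Bounds that are uniform in the angle}

How large must $d$ be before the linear behaviour sets in? For real lines, Balla \cite{Balla} proved that $N_\alpha(1,d)\le\max\{\binom{1/\alpha^2-1}{2},2d\}$; see \cite{BB,GL} for further progress. For lines in $\mathbb{C}^r$, his bound is $\frac{1+\alpha}{\alpha}r+O(\alpha^{-3})$ once $r$ exceeds a threshold of order $\alpha^{-3}$, so the coefficient of $r$ is unbounded as $\alpha\to0$. We obtain a bounded coefficient for every $\ell$.

\begin{theorem}\label{thm:uniform}
For every $\ell\ge1$ and $\eps>0$ there exists $L$ such that for all $\alpha\le1/2$ and all $d$,
$$N_\alpha(\ell,d)\le\max\{L\alpha^{-4},\ (2+\eps)d\}.$$
\end{theorem}

The case $\ell=2$ gives the bound $\max\{L\alpha^{-4},(4+\eps)r\}$ for lines in $\mathbb{C}^r$. The term $\alpha^{-4}$ is necessary for every $\ell$. Indeed, for a sequence $\alpha\to0$, de Caen \cite{dC} constructed $\Theta(\alpha^{-4})$ equiangular lines in dimension $\Theta(\alpha^{-2})$, and these can be tensored with $\R^\ell$.

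\section{Proof overview and organization}

Write $\lambda=1/\alpha$ and $\mu=\lambda-1$. A family of $n$ subspaces is described by a positive semidefinite matrix $P$ of rank at most $d$, with diagonal blocks $\lambda I$ and orthogonal off-diagonal blocks. The upper bounds have two steps.

\begin{description}
\item[Step 1.] Summing the Hadamard square $P\circ P$ over each block gives a combination of the identity and the all-ones matrix. This replaces the identity $A\circ A=A$ used in \cite{JMTZ}. We test it on products of an eigenvector with a column of $P$. If $n$ is a large multiple of $\lambda^4$, it follows that $P$ has exactly $\ell$ large eigenvalues, and that in suitable bases most blocks are close to $I$. For lines, the inequality behind this step is due to Balla \cite{Balla}. See Section \ref{sec:main}.

\item[Step 2.] Keeping one vector from each subspace gives a weighted graph of bounded degree in which $\mu$ has multiplicity at least $n-d-1$. We show that this multiplicity is at most $n/k+o(n)$. As in \cite{JTYZZ,BB}, we use a net and a trace estimate, but here the weights can be arbitrarily small. See Section \ref{sec:upper}.
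\end{description}

For the lower bounds, we must show that $\ell$ vectors from each subspace fit in the space needed for one. The Hurwitz--Radon equations achieve this if the blocks between different groups of subspaces may be antisymmetric matrices. An antisymmetric matrix is an infinitesimal rotation, so we spread these blocks over many pairs until each is tiny, and then complete them to orthogonal matrices. The completion has negligible rank, and the main work is to keep the matrix positive semidefinite. This is done in Section \ref{sec:constr}.

\section{Preliminaries}\label{sec:prelim}

All block matrices have $\ell\times\ell$ blocks. For an $n\times n$ block matrix $P=(P_{xy})$ and $a,b\in[\ell]$, let $P^{ab}$ be the $n\times n$ matrix formed by the $(a,b)$ entries of the blocks. We write $J$ for an all-ones matrix, $\bJ=J\otimes I_\ell$, and $\circ$ for the Hadamard (entrywise) product. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Implied constants may always depend on $\ell$.

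A real symmetric block matrix $P$ is \emph{admissible} if $P\succeq0$, $P_{xx}=\lambda I$, and $P_{xy}$ is orthogonal for $x\ne y$. If the columns of $X_1,\dots,X_n\in\R^{d\times\ell}$ are orthonormal bases of equi-isoclinic subspaces, then $P_{xy}=\lambda X_x^TX_y$ is admissible and has rank at most $d$. Conversely, every admissible matrix of rank at most $d$ arises in this way.

Given an admissible $P$, put $H_{xx}=0$ and $H_{xy}=I-P_{xy}$ for $x\neq y$. Let $S_{xy}$ be the symmetric part of $H_{xy}$. Orthogonality of $P_{xy}$ gives
\begin{equation}\label{eq:S}
S_{xy}=\tfrac12H_{xy}^TH_{xy},\qquad \tfrac12\big(H_{xy}^2+(H_{xy}^2)^T\big)=2S_{xy}^2-2S_{xy}.
\end{equation}
Define symmetric $n\times n$ matrices $A$ and $T$ by
$$A_{xy}=(S_{xy})_{11},\qquad T_{xy}=\tr S_{xy}=\tfrac12\|H_{xy}\|_F^2 .$$
Then $0\le A_{xy}\le\min\{2,T_{xy}\}$. Both $P^{11}=J+\mu I-A$ and $\sum_aP^{aa}=\ell J+\ell\mu I-T$ are positive semidefinite, and $\rank P^{11}\le d$. Hence, for every $U\subseteq[n]$, the principal submatrices on $U$ satisfy the following.
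\begin{itemize}
\item[(F1)] $A[U]$ has at most one eigenvalue above $\mu$, and $\mu$ has multiplicity at least $|U|-d-1$.
\item[(F2)] $T[U]$ has at most one eigenvalue above $\ell\mu$.
\end{itemize}

\section{Main lemmas}\label{sec:main}

\subsection{The Hadamard square}

\begin{lemma}\label{lem:structure}
There is $C_1=C_1(\ell)$ such that the following holds. For any $n\ge C_1\lambda^4$ equi-isoclinic subspaces, the bases $X_x$ can be chosen so that, for some symmetric block matrix $E$,
\begin{itemize}
\item[(i)] $Q:=\mu I-H+E$ is positive semidefinite, and $\|E_{xy}\|=O(\lambda^3/n)$ for all $x,y$;
\item[(ii)] every row sum of $T$ is $O(\lambda^3)$;
\item[(iii)] $\|H_{xy}\|\le\mu+O(\lambda^3/n)$ for all $x,y$.
\end{itemize}
The implied constants depend only on $\ell$.
\end{lemma}

\begin{proof}
Let $X=[X_1\ \cdots\ X_n]$ and $\Pi_x=X_xX_x^T$. The matrices $P=\lambda X^TX$ and $F=\lambda XX^T=\lambda\sum_x\Pi_x$ have the same nonzero eigenvalues. We start from the identity
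\begin{equation}\label{eq:had}
\sum_{a,b}P^{ab}\circ P^{ab}=\ell J+\ell(\lambda^2-1)I .
\end{equation}

\begin{claim}
If $e$ is a unit eigenvector of $F$ with eigenvalue $\theta>0$, then for every $x$,
\begin{equation}\label{eq:flat}
\lambda\|X_x^Te\|^2\ge\frac n\theta\Big(1-\frac{\ell^2\lambda^3}{\theta}\Big).
\end{equation}
\end{claim}

\begin{proof}
The left side of (\ref{eq:had}) is the Gram matrix of the matrices $\lambda\Pi_y$. Compressing (\ref{eq:had}) to $\one^\perp$, we get $\|\sum_yc_y\Pi_y\|_F^2\le\ell\|c\|^2$ for all $c\perp\one$. Let $u$ be a column of $X_x$, let $z_y=e^T\Pi_yu$, and let $c$ be the projection of $z$ to $\one^\perp$. Then $\|c\|^2=e^T(\sum_yc_y\Pi_y)u\le\sqrt\ell\,\|c\|$. Since $\sum_yz_y=\alpha\theta\,e^Tu$, this says that
$$\sum_y(e^T\Pi_yu)^2-\frac{\alpha^2\theta^2}{n}(e^Tu)^2\le\ell .$$
Sum over the $\ell$ columns $u$. As $\Pi_y\Pi_x\Pi_y\succeq\alpha^2\Pi_y$ for all $y$, the first term becomes $\sum_ye^T\Pi_y\Pi_x\Pi_ye\ge\alpha^3\theta$. Therefore $\alpha^3\theta-\alpha^2\theta^2\|X_x^Te\|^2/n\le\ell^2$, which is (\ref{eq:flat}).
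\end{proof}

Call an eigenvalue $\theta$ \emph{large} if $\theta>2\ell^2\lambda^3$. Summing (\ref{eq:flat}) over $x$ gives $\theta^2\ge n^2(1-\ell^2\lambda^3/\theta)$. So a large eigenvalue is at least $n/\sqrt2$, and by the same inequality it is then at least $n-O(\lambda^3)$. Also $\|P\|\le n-1+\lambda$, so all large eigenvalues are $n+O(\lambda^3)$. We have $\tr P^2=\ell n(n-1+\lambda^2)$, and the other eigenvalues contribute at most $2\ell^2\lambda^3\tr P=O(\lambda^4n)$ to this. Hence, if $C_1$ is large, there are exactly $\ell$ large eigenvalues.

Let $\Lambda$ be their diagonal matrix, and let $e_1,\dots,e_\ell$ be corresponding orthonormal eigenvectors of $F$. Put $G=\sqrt\lambda\,X^T[e_1\ \cdots\ e_\ell]$, with blocks $G_1,\dots,G_n$. Then $Q=P-GG^T$ is positive semidefinite and $P^2=G\Lambda G^T+Q^2$. The diagonal blocks of this identity read
\begin{equation}\label{eq:row}
(n-1+\lambda^2)I=G_x\Lambda G_x^T+\sum_yQ_{xy}Q_{xy}^T .
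\end{equation}
So the singular values of $G_x$ are at most $1+O(\lambda^3/n)$. On the other hand, (\ref{eq:flat}) gives $\|G_x\|_F^2\ge\ell-O(\lambda^3/n)$. Thus all of them are $1+O(\lambda^3/n)$. By the polar decomposition, we may change the basis $X_x$ so that $G_x$ is symmetric and positive semidefinite. Then $\|G_x-I\|=O(\lambda^3/n)$, and (i) holds with $E=\bJ-GG^T$.

The trace of (\ref{eq:row}) now gives $\sum_y\|Q_{xy}\|_F^2=O(\lambda^3)$. Since $\sum_y\|E_{xy}\|_F^2=O(\lambda^6/n)=O(\lambda^3)$, (ii) follows. Finally, (iii) follows from $\|Q_{xy}\|^2\le\|Q_{xx}\|\,\|Q_{yy}\|$.
\end{proof}

\subsection{Hadamard products of the remainder}

Following \cite{JMTZ}, we also take Hadamard products after the large eigenvalues have been removed. For an $\ell\times\ell$ matrix $Y$, let
$$\Phi(Y)=Y_{11}\tr Y+(Y^2)_{11}-2Y_{11}^2,\qquad \Psi(Y)=(\tr Y)^2+\tr(Y^2).$$

\begin{lemma}\label{lem:schur}
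If $Q$ is a positive semidefinite block matrix, then the $n\times n$ matrices $(\Phi(Q_{xy}))$ and $(\Psi(Q_{xy}))$ are positive semidefinite.
\end{lemma}

\begin{proof}
Let $Q$ be the Gram matrix of vectors $v_{x,a}$. For fixed $a,b$, the matrix $Q^{aa}\circ Q^{bb}+Q^{ab}\circ Q^{ba}$ is the Gram matrix of the tensors $(v_{x,a}\otimes v_{x,b}+v_{x,b}\otimes v_{x,a})/\sqrt2$. Summing over $a=1$, $b\ne1$ gives the first matrix. Summing over all $a,b$ gives the second.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Eigenvalue multiplicity in weighted graphs}

\begin{lemma}\label{lem:mult}
Fix $\mu,w,\Delta>0$ and an integer $k\ge2$ with $(k-2)w<\mu$. Let $A$ be a symmetric $n\times n$ matrix with zero diagonal, entries in $[0,w]$, and row sums at most $\Delta$. Suppose that $R=\mu I-A+E'$ is positive semidefinite for some symmetric $E'$ with entries $O(1/n)$. Then $\mu$ has multiplicity at most $n/k+o(n)$ in $A$.
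\end{lemma}

\begin{proof}
We may assume that $\Delta\ge\mu$. Choose a constant $L\ge\max\{\|R\|,\mu+\Delta\}$. Fix $\eta>0$ and a positive integer $t$, and put $\eps=L/\sqrt t$. Below, $O(1)$ and $o(1)$ refer to $n\to\infty$ with $\eta$ and $t$ fixed. The matrix $Y=(A+\Delta I)/(\mu+\Delta)$ is positive semidefinite, with nonnegative entries and row sums at most $2$. The multiplicity of $\mu$ is at most the trace of $Z=Y^t$.

\begin{claim}\label{cl:approx}
Let $\xi$ be a unit vector with $\|\xi\|_1=O(1)$, and let $f=Z\xi$. Then $\|f\|\le1+o(1)$. Moreover, if $n$ is large, then for every $x$,
\begin{equation}\label{eq:approx}
\Big|\mu|f(x)|-\sum_yA_{xy}|f(y)|\Big|\le\eps .
\end{equation}
\end{claim}

\begin{proof}
If $\|g\|_1=O(1)$, then $R\succeq0$ gives $g^TYg\le\|g\|^2+o(1)$. Applying this to $g$ and $Yg$, and using $Y\succeq0$, we get
$$2\|Yg\|^2\le(Yg)^TY(Yg)+g^TYg\le\|Yg\|^2+\|g\|^2+o(1).$$
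As $\|Y^j\xi\|_1=O(1)$ for $j\le t$, induction gives $\|f\|\le1+o(1)$.

Next, $\theta^{2t}(1-\theta)\le1/(2t)$ for all $\theta\ge0$, so
$$f^T(\mu I-A)f=(\mu+\Delta)\,\xi^TY^{2t}(I-Y)\xi\le L/(2t).$$
Since $A$ is nonnegative, the same bound holds for the vector $|f|$. Hence $\|R|f|\|^2\le L\,|f|^TR|f|\le L^2/(2t)+o(1)$. The entries of $E'|f|$ are $o(1)$, and (\ref{eq:approx}) follows.
\end{proof}

Let $\Gamma$ be the graph of pairs $xy$ with $A_{xy}\ge\eta$. Its maximum degree is at most $\Delta/\eta$.

First, let $x$ lie in a component $C$ with fewer than $k$ vertices. Let $f\ge0$ be the column of $Z$ indexed by $x$, and let $y$ maximize $f$ on $C$. We have $\sum_{z\notin C}A_{yz}^2\le\eta\Delta$, so (\ref{eq:approx}) and Cauchy--Schwarz give $\mu f(y)\le(k-2)wf(y)+2\sqrt{\eta\Delta}+\eps$. Therefore
$$Z_{xx}\le f(y)\le\frac{2\sqrt{\eta\Delta}+\eps}{\mu-(k-2)w}.$$

Now consider the other components. Take a maximal family of disjoint connected $k$-vertex sets, and choose a root in each. There are at most $n/k$ roots. By maximality, every vertex of these components is within distance $2k$ of a root. So these vertices can be partitioned into at most $n/k$ sets $C$, each contained in the ball of radius $2k$ around a root $x_C\in C$. The size of $C$ is bounded in terms of $\eta$.

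By Claim \ref{cl:approx}, the largest eigenvalue of $Z[C]$ is at most $1+o(1)$. If $|C|\ge2$, choose a unit vector $\xi$ in the span of the top two eigenvectors of $Z[C]$ such that $f=Z\xi$ vanishes at $x_C$. By (\ref{eq:approx}), we have $\eta|f(y)|\le\mu|f(x)|+\eps$ for every edge $xy$ of $\Gamma$. Thus $|f|=O_\eta(\eps)$ on $C$, with a constant independent of $t$. The second eigenvalue of $Z[C]$ is at most $\xi^Tf=O_\eta(\eps)$, so $\tr Z[C]\le1+o(1)+O_\eta(\eps)$.

Altogether,
$$\frac{\tr Z}{n}\le\frac1k+\frac{2\sqrt{\eta\Delta}}{\mu-(k-2)w}+O_\eta(\eps)+o(1).$$
Let $n\to\infty$, then $t\to\infty$, and then $\eta\to0$.
\end{proof}

\subsection{Fixed angle}

In this subsection $\alpha$ is fixed, $n$ is large, and the bases are given by Lemma \ref{lem:structure}. By (\ref{eq:S}) and part (iii) of that lemma, $0\preceq S_{xy}\preceq w_nI$, where $w_n=\min\{2,\mu^2/2\}+o(1)$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:all}]
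Let $k=k(\alpha)=1+\lceil\max\{\mu/2,2/\mu\}\rceil$. Then $(k-2)\min\{2,\mu^2/2\}<\mu$, so we can fix $w$ with $(k-2)w<\mu$ and $w\ge w_n$ for large $n$. The row sums of $A$ are bounded, and $Q^{11}=\mu I-A+E^{11}\succeq0$. Lemma \ref{lem:mult} and (F1) give $n-d-1\le n/k+o(n)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:further}(b)]
Here $\mu\le2/(\ell+1)$. For $x\ne y$, (\ref{eq:S}) gives
$$\Phi(H_{xy})=A_{xy}\tr S_{xy}+2(S_{xy}^2)_{11}-2A_{xy}-2A_{xy}^2\le-\big(2-(\ell+2)w_n\big)A_{xy}.$$
Also $\Phi(Q_{xy})-\Phi(H_{xy})=O(\|H_{xy}\|/n+n^{-2})$. By Lemma \ref{lem:structure}(ii) and Cauchy--Schwarz, these errors have row sums $O(n^{-1/2})$. On the diagonal, $\Phi(Q_{xx})=(\ell-1)\mu^2+o(1)$.

Let $\theta$ be the largest eigenvalue of $A$. Testing Lemma \ref{lem:schur} on a nonnegative unit eigenvector for $\theta$, we get
$$\big(2-(\ell+2)\mu^2/2-o(1)\big)\theta\le(\ell-1)\mu^2+o(1).$$
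Our assumption implies that $(\ell-1)\mu+(\ell+2)\mu^2/2\le2(\ell^2+\ell+1)/(\ell+1)^2<2$. Hence $\theta<\mu$ for large $n$. Then $P^{11}=J+\mu I-A$ is positive definite, so $n\le d$.
\end{proof}

\subsection{Uniform bound}

We first reduce the degrees from $O(\lambda^3)$ to $O(\lambda^2)$ by deleting few subspaces. The comparison of the first three spectral moments used here comes from the dense Alon--Boppana bounds in \cite{Balla,RST,JMTZ}.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Suppose that $n\ge L\lambda^4$, where $L$ is large, and apply Lemma \ref{lem:structure}. Implied constants in this proof depend only on $\ell$. Let $\Delta_0=O(\lambda^3)$ bound the row sums of $T$.

\begin{claim}\label{cl:degree}
If the row sums of $T[U]$ are at most $\Delta\le\Delta_0$, then $\sum_{x,y\in U}T_{xy}=O\big(\lambda^2n+\sqrt{\lambda n\Delta^3}\big)$.
\end{claim}

\begin{proof}
By (\ref{eq:S}), $\Psi(H_{xy})\le3T_{xy}^2-2T_{xy}$. For $x\ne y$, we have
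$$|\Psi(Q_{xy})-\Psi(H_{xy})|=O(\|H_{xy}\|_F\|E_{xy}\|+\|E_{xy}\|^2)\le T_{xy}+O(\lambda^6/n^2).$$
Also $\Psi(Q_{xx})=O(\lambda^2)$. Testing Lemma \ref{lem:schur} on the indicator vector of $U$ gives
$$\sum_{x,y\in U}T_{xy}\le3\|T[U]\|_F^2+O(\lambda^2n).$$
The eigenvalues $\theta$ of $T[U]$ are at most $\Delta$, and all but one are at most $\ell\mu$ by (F2). So the positive ones have sum $O(\lambda n)$, sum of squares $O(\lambda^2n)$, and sum of cubes $O(\Delta^3+\lambda^3n)$. Since $\tr T[U]=0$ and $\tr T[U]^3\ge0$, Cauchy--Schwarz gives
$$\Big(\sum_{\theta<0}\theta^2\Big)^2\le\sum_{\theta<0}|\theta|\cdot\sum_{\theta<0}|\theta|^3=O\big(\lambda n(\Delta^3+\lambda^3n)\big).$$
This bounds $\|T[U]\|_F^2$ as required.
\end{proof}

Let $\Delta_j=\Delta_0/2^j$ and $U_0=[n]$. Obtain $U_{j+1}$ from $U_j$ by deleting the indices whose row sum in $T[U_j]$ exceeds $\Delta_{j+1}$. By Claim \ref{cl:degree}, this removes $O(\lambda^2/\Delta_j+\sqrt{\lambda\Delta_j/n})\cdot n$ indices. Stop at the first $j$ with $\Delta_j\le L^{1/4}\lambda^2$, and let $U=U_j$. Summing two geometric series shows that $|U|\ge(1-O(L^{-1/4}))n$.

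Let $m$ be the multiplicity of $\mu$ in $A[U]$, so that $|U|\le m+d+1$ by (F1). We claim that $m\le(1+O(L^{-1/4}))(d+1)$. We may assume that $m>d+1$, and then $m\ge|U|/2\ge n/4$. Let $s\ge m\mu$ be the sum of the eigenvalues of $A[U]$ in $(0,\mu]$. There is at most one larger eigenvalue, and it is at most $L^{1/4}\lambda^2$. There are at most $d+1$ negative eigenvalues, and their absolute values sum to at least $s$. H\"older's inequality and $\tr A[U]^3\ge0$ give
$$\frac{s^3}{(d+1)^2}\le\mu^2s+L^{3/4}\lambda^6 .$$
Dividing by $\mu^2s$ and using $\mu\ge\lambda/2$, we get $m^2/(d+1)^2\le1+32L^{3/4}\lambda^3/n\le1+32L^{-1/4}$, as claimed.

Thus $n\le(2+O(L^{-1/4}))(d+1)$. As $n\ge L$, this is at most $(2+\eps)d$ when $L$ is large.
\end{proof}

\section{Constructions}\label{sec:constr}

A \emph{seed} of order $k$ is a positive semidefinite block matrix $B$, indexed by $\Z_k$, such that $\bJ+B$ is admissible. A \emph{cluster} is a real positive semidefinite block matrix $D$, indexed by $[q]\times\Z_k$, with two properties:
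\begin{itemize}
\item for each $g\in[q]$, the principal submatrix $B_g$ on $\{g\}\times\Z_k$ is a seed;
\item for $g\ne h$, every block $D_{(g,i),(h,j)}$ is antisymmetric.
\end{itemize}

We obtain clusters of small rank from the Hurwitz--Radon equations. Suppose that $U_1,\dots,U_\ell$ are complex $q\times q$ matrices with
\begin{equation}\label{eq:HR}
U_a^*U_b+U_b^*U_a=2\delta_{ab}I .
\end{equation}
Their \emph{Gram matrix} is the block matrix $C$ given by $(C_{gh})_{ab}=(U_a^*U_b)_{gh}$. It is positive semidefinite, has rank $q$, and satisfies $C_{gh}^T=-C_{gh}$ for $g\ne h$. Also $C^2=\ell C$. If the $U_a$ are real, then $C_{gg}=I$, and hence
\begin{equation}\label{eq:mass}
\sum_{h\ne g}C_{gh}^TC_{gh}=(\ell-1)I .
\end{equation}
For $r\ge\ell$, a real solution with $q=2^r$ is given by the anticommuting symmetric involutions $\gamma_1,\dots,\gamma_\ell$ that act on functions on $\F_2^r$ by
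$$(\gamma_af)(z)=(-1)^{z_1+\dots+z_{a-1}}f(z+e_a),$$
where $e_a$ is the $a$-th standard basis vector.

\subsection{Spreading a cluster}

The next lemma turns clusters into subspaces. It combines a design with a Hadamard matrix, as in the Steiner frames of Fickus, Mixon and Tremain \cite{FMT}. For an antisymmetric $\Theta$ and a large $M$, let
$$\kappa(\Theta)=I-\sqrt{I-\Theta^T\Theta/M^2}=\frac{\Theta^T\Theta}{2M^2}+O(M^{-4}).$$
The matrices $I-\kappa(\Theta)\pm\Theta/M$ are orthogonal. For a cluster $D$, let $\kappa(D)$ be the symmetric block matrix obtained by applying $\kappa$ to the blocks with $g\neq h$ and replacing the other blocks by zero.

\begin{lemma}\label{lem:spread}
Let $D$ be a random cluster that takes finitely many values, all of rank at most $\rho$ and all with the same seeds $B_1,\dots,B_q$. Let $\overline K=\E\,\kappa(D)$. Suppose that for all large $M$,
\begin{itemize}
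\item[(i)] $\bJ-\overline K\succeq0$, and
\item[(ii)] $\kappa(D)-\overline K$ always annihilates the kernel of $B_1\oplus\dots\oplus B_q$.
\end{itemize}
Then $N_\alpha(\ell,d)\ge(qk/\rho-o(1))d$.
\end{lemma}

\begin{proof}
Let $p\equiv3\pmod4$ be a large prime and $M=p+1$. By Paley's construction, there is an orthogonal basis of $\R^M$ consisting of $\one$ and $\pm1$ vectors $\chi_v$, $v\in\F_p$. Call $(g,s)\in[q]\times\F_p$ a \emph{point} of type $g$. For $u,v\in\F_p$, call $\{(g,u+gv):g\in[q]\}$ a \emph{line} of slope $v$. Each point lies on one line of each slope, and two points of different types lie on exactly one line. For each line $L$, take an independent copy $D^L$ of $D$.

We define a block matrix $P$ indexed by triples $(a,x,i)$, where $a$ is a point, $x\in[M]$ and $i\in\Z_k$. Let $a$ and $b$ have types $g$ and $h$. If $g=h$, put
$$P_{(a,x,i),(b,y,j)}=I+\delta_{ab}\delta_{xy}(B_g)_{ij}.$$
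If $g\ne h$, let $L$ be the line through $a$ and $b$, let $v$ be its slope, and put
$$P_{(a,x,i),(b,y,j)}=I-\kappa(\Theta)+\frac{\chi_v(x)\chi_v(y)}{M}\,\Theta,\qquad\text{where }\Theta=D^L_{(g,i),(h,j)} .$$
Then $P$ is symmetric, its diagonal blocks are $\lambda I$, and its other blocks are orthogonal.

In the coordinate $x$, pass to the orthonormal basis $\one/\sqrt M$, $\chi_v/\sqrt M$. For a line $L$ of slope $v$, the vectors $\chi_v$ at the points of $L$ give a direct summand equal to $D^L$. The vectors $\one$ give the remaining summand, so
$$P\cong P_0\oplus\bigoplus_LD^L,\qquad P_0=\mathcal B+M(\bJ-K).$$
Here $\mathcal B$ is the direct sum of the seeds over all points, and $K$ consists of the blocks $\kappa(\Theta)$ above, with zeros for $g=h$. In particular, $\rank P\le\rho p^2+qk\ell p$.

It remains to make $P_0$ positive semidefinite. We have $\bJ-\E K=J_p\otimes(\bJ-\overline K)\succeq0$ by (i). For fixed $g\ne h$, the part $W$ of $K-\E K$ between types $g$ and $h$ is a $p\times p$ array of independent matrices of bounded size, with mean zero and norm $O(M^{-2})$. In the expansion of $\E\tr(WW^T)^2$, only the $O(p^3)$ terms with a repeated row or column of the array survive. Hence some outcome satisfies
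$$M\|K-\E K\|=O(M\cdot p^{3/4}M^{-2})=o(1).$$
By (ii), the symmetric matrix $K-\E K$ annihilates the kernel of $\mathcal B$, and the nonzero eigenvalues of $\mathcal B$ do not depend on $p$. So $\mathcal B-M(K-\E K)\succeq0$ for large $p$, and $P$ is admissible.

This gives $qkp(p+1)$ subspaces in dimension $\rho p^2+O(p)$. The ratio of consecutive primes congruent to $3$ modulo $4$ tends to $1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:all} and \ref{thm:further}(b)]
Take $k=1$ and $D=\mu C$, where $C$ is the Gram matrix of $\gamma_1,\dots,\gamma_\ell$ with the indices $g\in[q]$ permuted uniformly at random. The seeds equal $\mu I$, so (ii) is trivial. By symmetry, $\overline K=(J-I)\otimes Y$ for some $0\preceq Y\preceq I$. Thus $\bJ-\overline K=J\otimes(I-Y)+I\otimes Y\succeq0$. Lemma \ref{lem:spread} applies with $\rho=q$.
\end{proof}

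To go beyond $d$ subspaces we use singular seeds. Call a cluster \emph{circulant} if $D_{(g,i),(h,j)}=D_{gh}(j-i)$ depends only on $g,h$ and $j-i$, and the kernel of each seed is $\one\otimes\R^\ell$. For such a cluster, let $K^0$ be the $q\times q$ block matrix with
$$K^0_{gg}=0,\qquad K^0_{gh}=\frac1k\sum_{j\in\Z_k}\kappa(D_{gh}(j))\quad(g\ne h).$$

\begin{lemma}\label{lem:circ}
If there is a circulant cluster of rank at most $q(k-1)$ with $\bJ-K^0\succeq0$ for all large $M$, then $N_\alpha(\ell,d)\ge(\frac k{k-1}-o(1))d$.
\end{lemma}

\begin{proof}
Choose $s_1,\dots,s_q\in\Z_k$ independently and uniformly, and replace $D_{gh}(j)$ by $D_{gh}(j+s_h-s_g)$. This permutes the indices and preserves the seeds. We get $\overline K=K^0\otimes J_k$, so (i) of Lemma \ref{lem:spread} holds. The sum $\sum_j\kappa(D_{gh}(j-i+s_h-s_g))$ equals $kK^0_{gh}$ for all $i$ and all shifts, so (ii) holds as well.
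\end{proof}

\subsection{Small values of $\alpha$}

Let $\ell\ge2$ and $k=1+\lceil\mu/2\rceil$, and assume that $k$ is large in terms of $\ell$. Implied constants in this subsection depend only on $\ell$, unless stated otherwise. For a matrix-valued function $B$ on $\Z_k$, write $\widehat B_t=\sum_jB(j)e^{2\pi\ii tj/k}$. A block circulant matrix is unitarily equivalent to the direct sum of these Fourier coefficients. We first find a seed for which almost all of them are real.

\begin{lemma}\label{lem:seed}
There is a seed $(B(j-i))_{i,j\in\Z_k}$ with $\widehat B_0=0$ and $\widehat B_t=R_t+\ii\Theta_t$ for $t\ne0$, where
\begin{itemize}
\item $R_t=R_{-t}$ is real symmetric, and $R_t=2kI+O(1)$;
\item $\Theta_t=-\Theta_{-t}$ is real antisymmetric, of rank at most $2$ and norm $O(\sqrt k)$;
\item $\Theta_t=0$ unless $t\in\{\pm1,\dots,\pm m\}$, where $m$ depends only on $\ell$.
\end{itemize}
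\end{lemma}

\begin{proof}
Let $V$ be the span of the orthogonal projections of rank $2$ on $\R^\ell$. It consists of the scalar matrices if $\ell=2$, and of all symmetric matrices if $\ell\ge3$. Choose such projections $\Pi_1,\dots,\Pi_m$ that span $V$ and satisfy $\sum_sw_s\Pi_s=I$ with all $w_s>0$. To do this, take any finite spanning family, and for each member add all coordinate planes of an orthonormal eigenbasis. Let $\Omega_s$ be an antisymmetric matrix with $\Omega_s^T\Omega_s=\Pi_s$.

Put $\delta=2(k-1)-\mu\in[0,2)$. For a bounded vector $x\in\R_{>0}^m$, define
$$\Theta(j)=\sum_{s=1}^m\sqrt{\frac{4\delta x_s}{k}}\,\sin\Big(\frac{2\pi sj}{k}\Big)\Omega_s,\qquad F(j)=I-\sqrt{I-\Theta(j)^T\Theta(j)}\in V .$$
By the orthogonality of the sines, $\sum_jF(j)=\delta\sum_sx_s\Pi_s+O(\delta^2/k)$.

We claim that $x$ can be chosen so that $\sum_jF(j)=\delta I$. This is clear if $\delta=0$. Otherwise, fix an affine map $Y\mapsto x(Y)$ on $V$ with $x(0)=w$ and $\sum_sx_s(Y)\Pi_s=I+Y$. Fix a closed ball around $0$ in $V$ on which $x(Y)$ is positive. On this ball, the continuous map $Y\mapsto I+Y-\delta^{-1}\sum_jF(j)$ has norm $O(1/k)$. For large $k$ it has a fixed point by Brouwer's theorem, which proves the claim.

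Let $B(0)=\mu I$, and let $B(j)=-2I+F(j)+\Theta(j)$ for $j\ne0$. Then $B(-j)=B(j)^T$, the matrix $I+B(j)$ is orthogonal for $j\neq0$, and $\widehat B_0=(\mu-2(k-1)+\delta)I=0$. For $t\ne0$,
$$R_t=(\mu+2)I+\sum_jF(j)\cos(2\pi tj/k)=2kI+O(1).$$
Moreover, $\Theta_{\pm s}=\pm\sqrt{\delta x_sk}\,\Omega_s$ for $s\in[m]$, and all other $\Theta_t$ vanish. In particular, $\widehat B_t$ is positive definite for $t\ne0$, so $B$ is a seed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is part of Theorem \ref{thm:all}. For the lower bound, we build a circulant cluster with $q=2^{\ell+1}$. Identify $[q]$ with $\F_2^\ell\times\{1,-1\}$, and let $\tau_g$ be the last coordinate of $g$. The seeds will be $B_g(j)=B(\tau_gj)$, with $B$ from Lemma \ref{lem:seed}.

We specify the Fourier coefficients $\widehat D_t$. Put $\widehat D_0=0$, and let $\widehat D_{-t}$ be the complex conjugate of $\widehat D_t$. For $1\le t\le k/2$, we need $\widehat D_t$ to be positive semidefinite of rank at most $q$, with diagonal blocks $R_t+\ii\tau_g\Theta_t$ and antisymmetric off-diagonal blocks. It must also be real if $t=k/2$.

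\medskip\noindent\textbf{Case 1: $m<t\le k/2$.} Here $\Theta_t=0$. Let $C$ be the Gram matrix of the $\gamma_a$ with $r=\ell+1$. Let $\pi_t$ run cyclically through all permutations of $[q]$ as $t$ increases, and put
$$(\widehat D_t)_{gh}=R_t^{1/2}\,C_{\pi_t(g)\pi_t(h)}\,R_t^{1/2}.$$

\noindent\textbf{Case 2: $1\le t\le m$.} The antisymmetric matrix $R_t^{-1/2}\Theta_tR_t^{-1/2}$ has rank at most $2$ and norm less than $1$. So there are a real matrix $N$ and $y\in[0,1)$ with $R_t=N^TN$ and $\Theta_t=yN^T\Omega N$, where $\Omega=e_1e_2^T-e_2e_1^T$. Take the $\gamma_a$ with $r=\ell$, let $\sigma_x=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and put
$$U_1=\gamma_1\otimes I,\qquad U_2=\sqrt{1-y^2}\,\gamma_2\otimes\sigma_x+\ii y\,\gamma_1\otimes\sigma_z,\qquad U_a=\gamma_a\otimes\sigma_x\quad(a\ge3).$$
These satisfy (\ref{eq:HR}), because $\gamma_a\gamma_b\otimes\sigma_x\sigma_z=\gamma_b\gamma_a\otimes\sigma_z\sigma_x$ for $a\ne b$. Since $\gamma_a\gamma_b$ has zero diagonal for $a\ne b$, their Gram matrix $C'$ has diagonal blocks $I+\ii\tau_gy\Omega$. Put $(\widehat D_t)_{gh}=N^TC'_{gh}N$.

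\medskip

Fourier inversion now gives a circulant cluster $D$ of rank at most $q(k-1)$. Let $W_{gg}=0$, and for $g\ne h$ let
$$W_{gh}=\sum_jD_{gh}(j)^TD_{gh}(j)=\frac1k\sum_t(\widehat D_t)_{gh}^*(\widehat D_t)_{gh}.$$
The $2m$ frequencies from Case 2 contribute $O(k)$ to $W_{gh}$. For the others, $R_t=2kI+O(1)$. By (\ref{eq:mass}), the average of $C_{\pi(g)\pi(h)}^TC_{\pi(g)\pi(h)}$ over all permutations $\pi$ is $\frac{\ell-1}{q-1}I$. Hence
$$W=4k^2\,\frac{\ell-1}{q-1}\,(\bJ-I)+O(k).$$
For large $k$, the form $W$ is therefore negative definite on the kernel of $\bJ$.

Finally, fix such a $k$ and let $M\to\infty$. Then $K^0=W/(2kM^2)+O_k(M^{-4})$. With respect to the range and kernel of $\bJ$, the matrix $\bJ-K^0$ has diagonal parts $qI+O_k(M^{-2})$ and at least $cM^{-2}I$ for some $c>0$, and off-diagonal part $O_k(M^{-2})$. So it is positive definite for large $M$, and Lemma \ref{lem:circ} completes the proof.
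\end{proof}

\subsection{Powers of two}

When $k$ is small, there are too few frequencies to average over. Instead, we use a solution of (\ref{eq:HR}) whose blocks are already balanced. It is built from the real mutually unbiased bases that come from quadratic forms \cite{CS}.

\begin{proof}[Proof of Theorem \ref{thm:further}(a)]
Here $\mu=2(k-1)$, and the upper bound is part of Theorem \ref{thm:all}. Let $\F$ be the field with $2^\ell$ elements, with trace map $\Tr:\F\to\F_2$, and identify $\F^2$ with $\F_2^{2\ell}$. Identify $[\ell]$ with an additive subgroup $\Gamma\le\F$ of order $\ell$. For $c\in\Gamma$ and a linear functional $\psi:\F^2\to\F_2$, let
$$\varphi_{c,\psi}(z,z')=2^{-\ell}(-1)^{\Tr(czz')+\psi(z,z')}.$$
For each $c$, these functions form an orthonormal basis, and each $\gamma_a$ (with $r=2\ell$) permutes this basis up to signs. For $c\ne c'$, the form $\Tr((c+c')zz')$ is nondegenerate, so $|\langle\varphi_{c,\psi},\varphi_{c',\psi'}\rangle|=2^{-\ell}$.

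There are $q=\ell4^\ell$ pairs $g=(c,\psi)$, and we call $c$ the colour of $g$. Let $C$ be the block Gram matrix of the vectors $e_{c+a}\otimes\gamma_a\varphi_{c,\psi}$, $a\in\Gamma$, which lie in a space of dimension $q$. If $g$ and $h$ have colours $c$ and $c'$, then
$$(C_{gh})_{ab}=\begin{cases}\langle\varphi_g,\gamma_a\gamma_b\varphi_h\rangle&\text{if }a+b=c+c',\\0&\text{otherwise.}\end{cases}$$
Thus $C_{gh}=\delta_{gh}I$ if $c=c'$, while $2^\ell C_{gh}$ is an antisymmetric signed permutation matrix if $c\ne c'$.

Let $D=C\otimes(2kI_k-2J_k)$. This is a circulant cluster of rank at most $q(k-1)$, whose seeds have diagonal blocks $\mu I$ and off-diagonal blocks $-2I$. There is a number $\beta\in[0,1]$ such that $K^0_{gh}=\beta I$ for different colours, and $K^0_{gh}=0$ for equal colours. So $\bJ-K^0$ is the sum of $(1-\beta)\bJ$ and a direct sum of copies of $\beta\bJ$, and it is positive semidefinite. Lemma \ref{lem:circ} applies.
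\end{proof}

\section{Further directions}\label{sec:further}

For $\ell\ge2$ and $\alpha_0(\ell)<\alpha<\frac{\ell+1}{\ell+3}$, our bounds match only in the cases covered by Theorem \ref{thm:further}(a). The upper bound in Theorem \ref{thm:all} cannot always be the truth in the whole interval $(0,1)$, as Theorem \ref{thm:further}(b) shows. The threshold $\alpha_0(\ell)$ given by our proof also decreases rapidly with $\ell$.

\begin{question}
Does Theorem \ref{thm:main} hold with $\alpha_0$ independent of $\ell$? Is $N_{1/3}(\ell,d)=2d+o(d)$ for every $\ell$?
\end{question}

It would also be interesting to find the right dependence of $L$ on $\ell$ in Theorem \ref{thm:uniform}, and the order of the error term in Theorem \ref{thm:main}.

\end{document}
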